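\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\tep}{\tilde\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ct}{\operatorname{ct}}

\begin{document}
\title[Complementary series and holomorphic models]
{Complementary series of classical $p$-adic groups and their holomorphic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a unipotent supercuspidal representation of a split odd orthogonal $p$-adic group, induced from a hyperspecial subgroup, and let $c$ be its reducibility point. We consider the irreducible representations whose cuspidal support consists of $\sigma$ and characters $|\cdot|^{x_1},\dots,|\cdot|^{x_n}$. For every $n$ we determine which of them are unitary when all $|x_i|>\frac12$. In particular each ladder representation of $GL(n)$ with exponents in $(\frac12,c)$ induces a unitary representation. In corank seven this gives an open subset of the unitary dual that contains no representation of Arthur type and no complementary series induced from Speh representations. This disproves the conjectural description of the unitary dual of Hazeltine, Jiang, Liu, Lo and Zhang, in its explicit form for classical groups. We also find a norm formula of Faraut--Kor\'anyi type, which gives further unitary representations indexed by a Wallach set. The results are obtained for graded Hecke algebras of type $B$ with an arbitrary positive parameter.
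\end{abstract}
\maketitle

\section{Introduction}

The unitary dual of the general linear groups over a $p$-adic field was found by Tadi\'c \cite{T86}, and it is built from the Speh representations. For the classical groups the problem is open. The known cases include the spherical representations \cite{BM96}, corank at most three \cite{T23}, and corank four \cite{LLW}. Atobe and M\'inguez \cite{AM} have recently proved that a representation of good parity is unitary exactly when it is of Arthur type. What remains is above all the continuous part of the unitary dual. Hazeltine, Jiang, Liu, Lo and Zhang \cite{HJLLZ} conjectured that this too is generated by the representations of Arthur type. For the classical groups their candidate set consists of certain irreducible unitary representations
\begin{equation}\label{speh}
u_1|\cdot|^{x_1}\times\cdots\times u_r|\cdot|^{x_r}\rtimes\pi_A,\qquad r\ge0,
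\end{equation}
where the $u_i$ are Speh representations and $\pi_A$ is of Arthur type, together with their limits. This explicit form of the conjecture is the one considered here. It has been verified up to corank four \cite{HJLLZ,LLW}. In this paper we determine a large part of the unitary dual in every corank, and we show that the conjecture fails in corank seven.

Our main criterion concerns the representations with no exponent in $[-\frac12,\frac12]$. Such a representation is unitary if and only if every exponent $(\nu_1,\dots,\nu_n)$ of its minimal Jacquet module satisfies $|\nu_i-\nu_{i+1}|\ge1$ and $|\nu_n|\le c$, where $c$ is the cuspidal reducibility point; see Theorem \ref{main}. For full principal series this gives regions found by Barbasch and Ciubotaru \cite{BC05} and by Tadi\'c \cite{T23}. In general it shows that every ladder representation \cite{LM} with exponents in $(\frac12,c)$ gives rise to a complementary series, although it need not be a twist of a unitary representation. For a ladder with seven boxes this series is open in the unitary dual, and it is not of the form \eqref{speh}; see Theorem \ref{counter}.

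The setting of large $c$ is suggested by the work of G.~Zhang \cite{Z} on the real groups $SO(l,r)$, $SU(l,r)$ and $Sp(l,r)$. He constructed complementary series which exist when $l-r$ is large, and he did not reach them by deformation from the unitary axis. He took their inner product from a holomorphic representation, where it is computed by the formula of Faraut and Kor\'anyi \cite{FK}. For $SU(l,r)$ his parameter runs from the Wallach threshold $r-1$ up to $\frac12(l-r+1)$, and the latter number is the parameter $c$ of the Hecke algebra attached to this group in \cite{CT}. Since the reducibility point of a $p$-adic group can be arbitrarily large, one may look for the same phenomenon there. No holomorphic representations are available, but the Hecke algebra shows a similar pattern. We prove in Section 3 that the invariant form has the same signature as a second form of holomorphic type. For that form the Levi factor $GL(n)$ acts like a compact group, and the remaining generator creates and annihilates. In Section 6 we treat exponents close to zero. There the generalized Pochhammer symbol itself appears, with its continuous and singular Wallach points.

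The other tools are known. The comparison of two star operations is due to Barbasch and Ciubotaru \cite{BCH}, following \cite{ALTV}. They also showed that the ladder representations are the modules of type $A$ which are unitary for the compact star operation \cite{BC15}. The rescaling of intertwining elements in Lemma \ref{change} is modelled on Lusztig's reduction theorems \cite{L89}. The limits of what we disprove are stated in Remark \ref{scope}.

The following symbols are used throughout.
\begin{enumerate}
\item $W=S_n\ltimes\{\pm1\}^n$, with transpositions $s_{ij}$, sign changes $\gamma_i$ and longest element $w_0=\gamma_1\cdots\gamma_n$.
\item $\HH=\HH(c)$, $c>0$, the graded Hecke algebra of type $B_n$, and $\HH^A$ its subalgebra of type $GL(n)$.
\item $\ct(\square)=j-i$, the content of the box in row $i$ and column $j$.
\item $L_\theta(x)$, the $\HH^A$-module of a skew diagram $\theta$ shifted by $x$, and $I(L)=\HH\otimes_{\HH^A}L$.
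\item $(v)_\lambda=\prod_{\square\in\lambda}(v+\ct(\square))$, the generalized Pochhammer symbol of a partition $\lambda$.
\end{enumerate}

\section{Preliminaries}

\subsection{Graded Hecke algebras and invariant forms}
We refer to \cite{L89,BM93,BM96} for the facts in this subsection. The simple roots are $\beta_i(z)=z_i-z_{i+1}$ for $i<n$ and $\beta_n(z)=z_n$. Their reflections are $s_i=s_{i,i+1}$ and $s_n=\gamma_n$. Put $k_\beta=1$ for the long roots and $k_\beta=c$ for the short roots. The algebra $\HH$ is generated by $W$ and commuting elements $\ep_1,\dots,\ep_n$, with
\begin{equation}\label{rel}
\ep_is_i-s_i\ep_{i+1}=1\quad(i<n),\qquad \ep_n\gamma_n+\gamma_n\ep_n=2c,
\end{equation}
and with $s_i$ commuting with the remaining $\ep_j$.

All modules are finite dimensional. The \emph{weights} of a module are the joint eigenvalues of $\ep=(\ep_1,\dots,\ep_n)$, and we always assume that they are real. Thus $f(\ep)$ is defined whenever $f$ is real analytic near the weights. An irreducible module with weight $\nu$ is a quotient of the principal series $X(\nu)=\HH\otimes_{\C[\ep]}\C_\nu\cong\C[W]$, whose weights form the orbit $W\nu$.

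On the generalized weight spaces with $\beta_i(\nu)\ne0$ we have the intertwining elements $\varphi_i=s_i-k_{\beta_i}\beta_i(\ep)^{-1}$. They satisfy the braid relations and
\begin{equation}\label{phi}
\varphi_if(\ep)=f(s_i\ep)\varphi_i,\qquad \varphi_i^2=1-k_{\beta_i}^2\beta_i(\ep)^{-2}.
\end{equation}
These are defining relations for the localization of $\HH$ at the roots. We write $\varphi_w$ for the product along a reduced word of $w$.

There are two conjugate linear anti-involutions of $\HH$. Both send $w\in W$ to $w^{-1}$, and
\[
\ep_i^*=w_0\ep_iw_0,\qquad \ep_i^\bullet=\ep_i .
\]
A module is \emph{unitary} if it has a definite $*$-invariant Hermitian form. Because $w_0$ acts as $-1$ on $\R^n$, every irreducible module with real weights has a nondegenerate $*$-invariant Hermitian form $\langle\cdot,\cdot\rangle$, unique up to a real factor. This is a consequence of the Langlands classification \cite{BM96,BCH}. As $w_0$ is a central involution of $W$, the formulas
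\begin{equation}\label{forms}
[\xi,\eta]=\langle w_0\xi,\eta\rangle,\qquad \langle\xi,\eta\rangle=[w_0\xi,\eta]
\end{equation}
give a bijection between $*$-invariant and $\bullet$-invariant Hermitian forms.

\subsection{Skew diagrams and induced modules}
Let $\HH^A$ be generated by $S_n$ and $\ep_1,\dots,\ep_n$. To a skew diagram $\theta=\tau/\kappa$ with $n$ boxes and a real number $x$ there corresponds an irreducible $\HH^A$-module $L_\theta(x)$. It has a basis of weight vectors indexed by the standard tableaux of shape $\theta$, and $\ep_{n+1-j}$ acts by $x$ plus the content of the box containing $j$. It has a positive definite $\bullet$-invariant form. Under $S_n$ it is $\bigoplus_\lambda c^\tau_{\kappa\lambda}S^\lambda$, where the $S^\lambda$ are the irreducible modules and the $c^\tau_{\kappa\lambda}$ are the Littlewood--Richardson coefficients. The numbers $x+\ct(\square)$, $\square\in\theta$, are called its \emph{exponents}. We need the following classification \cite{Ch,R}.

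\begin{theorem}\label{skew}
An irreducible $\HH^A$-module has no weight with two equal adjacent coordinates if and only if it is induced from a product of modules $L_{\theta_j}(x_j)$, with the $\theta_j$ connected, such that exponents of different factors never differ by $0$ or $\pm1$. Its weights are then all the shuffles of weights of the factors.
\end{theorem}

For an $\HH^A$-module $L$, the weights of $I(L)$ are the shuffles of
\begin{equation}\label{shuffle}
(\nu_1,\dots,\nu_j)\quad\text{and}\quad(-\nu_n,\dots,-\nu_{j+1}),\qquad 0\le j\le n,
\end{equation}
where $\nu$ runs over the weights of $L$, with multiplicities.

\begin{lemma}\label{irred}
Let $\Lambda\subset\R$ satisfy $\pm c\notin\Lambda$ and $z+z'\notin\{0,\pm1\}$ for all $z,z'\in\Lambda$. Then $L\mapsto I(L)$ is a bijection from the irreducible $\HH^A$-modules with weights in $\Lambda^n$ to the irreducible $\HH$-modules with weights in $(\Lambda\cup-\Lambda)^n$.
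\end{lemma}

\begin{proof}
Let $M\ne0$ have its weights in $(\Lambda\cup-\Lambda)^n$. By \eqref{phi}, $\varphi_n$ is invertible on $M$. Also $\varphi_i$ is invertible on the weight spaces where exactly one of $\nu_i,\nu_{i+1}$ lies in $\Lambda$. We can therefore move the last coordinate lying in $-\Lambda$ to the end and change its sign. Repeating this, we find a weight of $M$ in $\Lambda^n$.

The generalized weight spaces with weights in $\Lambda^n$ add up to an $\HH^A$-submodule. For $M=I(L)$ this is $1\otimes L$, by \eqref{shuffle}. Hence $I(L)$ is irreducible and determines $L$. Surjectivity follows from Frobenius reciprocity.
\end{proof}

\subsection{Classical $p$-adic groups}
Let $F$ be a $p$-adic field. Fix an integer $d\ge1$, put $N=d(d+1)$, and let $G_n$ be the split group $SO(2N+2n+1,F)$. Over the residue field, $SO(2N+1)$ has a cuspidal unipotent representation. Inflating it to a hyperspecial subgroup and inducing compactly, we get a supercuspidal representation $\sigma$ of $G_0$. We use the customary notation $\times$, $\rtimes$ for normalized parabolic induction. An irreducible subquotient of
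$|\cdot|^{x_1}\times\cdots\times|\cdot|^{x_n}\rtimes\sigma$ is said to have \emph{corank} $n$ and \emph{exponents} $\pm x_1,\dots,\pm x_n$.

The next statement combines Lusztig's description of the unipotent representations \cite{L89,L95} with the unitary equivalences of \cite{BM93,BC13}.

\begin{theorem}\label{dict}
Let $c=d+\frac12$. The representations of $G_n$ of finite length whose composition factors are as above, with real exponents, form a category equivalent to that of the $\HH(c)$-modules with real weights. The equivalence is compatible with parabolic induction and with the analogous equivalence between $GL(n,F)$ and $\HH^A$. The weights correspond to the terms $|\cdot|^{\nu_1}\otimes\cdots\otimes|\cdot|^{\nu_n}\otimes\sigma$ of the minimal Jacquet module. An irreducible representation is unitary if and only if its module is.
\end{theorem}

We use the same symbols for modules and representations, so that $I(L)=L\rtimes\sigma$. The $L_\theta(x)$ are the ladder representations, and the rectangles give the twisted Speh representations. Our arguments concern only $\HH(c)$, with any $c>0$. They apply equally to every other Bernstein block for which the analogue of Theorem \ref{dict} holds.

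Finally we recall three results of Tadi\'c.
\begin{enumerate}
\item[(T1)] An irreducible unitary representation of $GL(m,F)$, $m\ge1$, is a product of twisted Speh representations. Its cuspidal support has a member whose real exponent lies in $[-\frac12,\frac12]$ \cite{T86}.
\item[(T2)] The Grothendieck ring of the groups $GL(m,F)$ is a polynomial ring, and the twisted Speh representations are prime in it \cite{T86}.
\item[(T3)] An irreducible unitary representation of $G_n$ has the form $\delta\rtimes\pi'$, where $\delta$ is an irreducible unitary representation of some $GL(m,F)$, $m\ge0$, and the general linear members of the cuspidal support of $\pi'$ are real twists of self-dual representations \cite{T09}.
\end{enumerate}

\section{Change of the parameter and the holomorphic model}

\subsection{New module structures}
Let $U=-U$ be an open subset of $\R$. Let $\psi:U\to\R$ be odd and locally a translation, and let it act on $U^n$ coordinatewise. Fix $c'>0$ and write $k'_\beta$ for the parameters of $\HH(c')$.

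\begin{lemma}\label{change}
Suppose that for each root $\beta$ there is a positive real analytic function $B_\beta$ on $U^n$ with $B_{-\beta}=B_\beta$, $B_{w\beta}(wz)=B_\beta(z)$ and
\begin{equation}\label{B}
B_\beta(z)^2\Bigl(1-\frac{k_\beta^2}{\beta(z)^2}\Bigr)=1-\frac{(k'_\beta)^2}{\beta(\psi z)^2}.
\end{equation}
Suppose also that
\[
A_\beta(z)=\frac{k'_\beta}{\beta(\psi z)}-B_\beta(z)\frac{k_\beta}{\beta(z)}
\]
extends analytically to $U^n$. Let $M$ be an irreducible $\HH(c)$-module with weights in $U^n$. Then
\[
\ep_i'=\psi(\ep_i),\qquad s_i'=A_{\beta_i}(\ep)+B_{\beta_i}(\ep)s_i
\]
define an $\HH(c')$-module structure on $M$. The form $[\cdot,\cdot]$ is $\bullet$-invariant for the new structure.
\end{lemma}

\begin{proof}
We first work on $X(\nu)$, with $\nu\in U^n$ such that no root vanishes at $\nu$ or at $\psi\nu$. There
\[
\varphi_i':=s_i'-k'_{\beta_i}\beta_i(\ep')^{-1}=B_{\beta_i}(\ep)\varphi_i .
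\]
The function $B_{\beta_i}$ is $s_i$-invariant, so $B_{\beta_i}(\ep)$ commutes with $\varphi_i$ and with $s_i$. By \eqref{B}, the $\varphi'_i$ satisfy \eqref{phi} for $\ep'$ and $c'$. In a braid relation, the passage from $\varphi$ to $\varphi'$ multiplies both sides by the same factor. This factor is the product of the $B_\beta(\ep)$ over the positive roots of the subsystem of rank two. Thus the braid relations hold too, and $\ep',s'$ satisfy the relations of $\HH(c')$.

These $\nu$ are dense in $U^n$. For analytic $f$ the matrix of $f(\ep)$ on $X(\nu)\cong\C[W]$ depends continuously on $\nu$, by Cauchy's formula. Hence the relations of $\HH(c')$, and the commutation of $B_{\beta_i}(\ep)$ with $s_i$, hold on every $X(\nu)$ with $\nu\in U^n$. They then hold on its quotient $M$. Real functions of $\ep$ are self-adjoint for $[\cdot,\cdot]$, and so is $s_i$. Therefore $\ep_i'$ and $s_i'$ are self-adjoint.
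\end{proof}

\subsection{The holomorphic model}
Let $M$ be irreducible, and suppose that its weights satisfy $|\nu_i|>\frac12$ for all $i$. Put
\begin{equation}\label{hol}
\Sigma=\sgn(\ep_1)\cdots\sgn(\ep_n),\qquad (\xi,\eta)=[\Sigma\xi,\eta].
\end{equation}
The space $M$ is graded by the number of negative coordinates of a weight. The algebra $\HH^A$ preserves the degree, and $(\cdot,\cdot)$ is $\bullet$-invariant for it. The element $\varphi_n$ raises or lowers the degree by one and is skew-adjoint. This is the pattern of $\mathfrak p^-+\mathfrak k^{\C}+\mathfrak p^+$ acting on a holomorphic representation, which explains our terminology.

\begin{proposition}\label{model}
The forms $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$ have the same signature.
\end{proposition}

\begin{proof}
For $t\ge0$ we apply Lemma \ref{change} with
\[
U=\{z:|z|>\tfrac12\},\qquad \psi z=z+t\sgn z,\qquad c'=c+t .
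\]
Let $\beta=\pm z_i\pm z_j$ be a long root. On the components of $U^n$ where its two terms have opposite signs we have $\beta(\psi z)=\beta(z)$, and we take $B_\beta=1$, $A_\beta=0$. On the other components $|\beta(z)|>1$ and $|\beta(\psi z)|=|\beta(z)|+2t$, and we take
\[
B_\beta=\Bigl(\frac{1-(|\beta(z)|+2t)^{-2}}{1-\beta(z)^{-2}}\Bigr)^{1/2}.
\]
For the short root $z_i$, the factor $|z_i|-c$ cancels from \eqref{B}, and we take
\[
B_\beta=\frac{|z_i|}{|z_i|+t}\Bigl(\frac{|z_i|+c+2t}{|z_i|+c}\Bigr)^{1/2}.
\]
The hypotheses of the lemma are satisfied. Write $\ep_i^t$ and $w^t$, $w\in W$, for the resulting operators.

As $t\to\infty$ the functions $A_\beta$ and $B_\beta$ converge, together with all their derivatives. For the short root $z_i$ the limits are $A_\beta=\sgn z_i$ and $B_\beta=0$. So the operators $w^t$ depend continuously on $t\in[0,\infty]$, they form a representation of $W$ for each such $t$, and
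\[
\gamma_n^\infty=\sgn(\ep_n).
\]
Divide the relation $\ep_i^ts_i^t-s_i^t\ep_{i+1}^t=1$ by $t$ and pass to the limit. This gives $\sgn(\ep_i)s_i^\infty=s_i^\infty\sgn(\ep_{i+1})$. It follows that $\gamma_i^\infty=\sgn(\ep_i)$ for all $i$, and hence $w_0^\infty=\Sigma$.

Each $w_0^t$ is an involution which is self-adjoint for $[\cdot,\cdot]$. Thus $[w_0^t\xi,\eta]$, $0\le t\le\infty$, is a continuous family of nondegenerate Hermitian forms, and its signature is constant. It equals $\langle\xi,\eta\rangle$ at $t=0$ and $(\xi,\eta)$ at $t=\infty$.
\end{proof}

\section{Unitary representations with exponents outside $[-\frac12,\frac12]$}

\subsection{The unitarity criterion}
The following theorem covers reducible as well as irreducible principal series, and exponents on both sides of $c$.

\begin{theorem}\label{main}
Let $M$ be an irreducible $\HH(c)$-module, or an irreducible representation of $G_n$ as in Theorem \ref{dict}. Suppose that the coordinates of its weights are real and lie outside $[-\frac12,\frac12]$. Then $M$ is unitary if and only if every weight $\nu$ of $M$ satisfies
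\begin{equation}\label{crit}
|\nu_i-\nu_{i+1}|\ge1\quad(1\le i<n),\qquad |\nu_n|\le c .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{model} we have to decide when $(\cdot,\cdot)$ is definite. The $\ep_i$ are self-adjoint for this form. The operator $\Sigma$ commutes with $\varphi_i$ for $i<n$ and anticommutes with $\varphi_n$. So for an eigenvector $\xi$ of weight $\nu$, \eqref{phi} gives
\begin{equation}\label{norms}
\begin{aligned}
(\varphi_i\xi,\varphi_i\xi)&=\Bigl(1-\frac1{(\nu_i-\nu_{i+1})^2}\Bigr)(\xi,\xi)\qquad(i<n,\ \nu_i\ne\nu_{i+1}),\\
(\varphi_n\xi,\varphi_n\xi)&=\Bigl(\frac{c^2}{\nu_n^2}-1\Bigr)(\xi,\xi).
\end{aligned}
\end{equation}

Suppose that the form is definite. Then the $\ep_i$ are diagonalizable. If $\nu_i=\nu_{i+1}$, then \eqref{rel} gives $\beta_i(\ep)s_i\xi=2\xi$ and $\beta_i(\ep)^2s_i\xi=0$, which is impossible. Hence \eqref{norms} applies and yields \eqref{crit}.

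Conversely, assume \eqref{crit}. Then all the $\varphi_i$ are defined on the whole of $M$. Fix an eigenvector $\xi$ of weight $\nu$. The span of the vectors $\varphi_w\xi$, $w\in W$, is stable under the $\ep_i$ and the $\varphi_i$, so it is $M$.

We claim that the nonzero vectors $\varphi_w\xi$ have distinct weights. Suppose $\varphi_w\xi\ne0$. Then all the intermediate weights along a reduced word for $w$ occur in $M$, and no simple root vanishes at any of them. Consequently no positive root which $w$ makes negative vanishes at $\nu$. The stabilizer $W_\nu$ is generated by the reflections in the roots vanishing at $\nu$. So each coset $wW_\nu$ contains exactly one element with this property, and the claim follows.

The vectors $\varphi_w\xi$ are therefore mutually orthogonal. By \eqref{norms} and \eqref{crit}, each $(\varphi_w\xi,\varphi_w\xi)$ is a nonnegative multiple of $(\xi,\xi)$. The form is thus semidefinite. Being nondegenerate, it is definite.
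\end{proof}

\subsection{Ladder complementary series}
Below the reducibility point the criterion becomes an explicit list.

\begin{corollary}\label{ladder}
The irreducible unitary modules whose weights satisfy $\frac12<|\nu_i|<c$ for all $i$ are exactly the modules
\[
L_{\theta_1}(x_1)\times\cdots\times L_{\theta_r}(x_r)\rtimes\sigma,
\]
where the $\theta_j$ are connected skew diagrams, all exponents of the factors lie in $(\frac12,c)$, and exponents of different factors differ by more than $1$.
\end{corollary}

\begin{proof}
By Lemma \ref{irred} with $\Lambda=(\frac12,c)$, the irreducible modules in question are the $I(L)$ with $L$ irreducible and with weights in $\Lambda^n$. In a weight \eqref{shuffle}, adjacent coordinates of opposite signs differ by more than $1$, and the last coordinate has absolute value less than $c$. Adjacent coordinates of the same sign are, up to that sign, adjacent in a weight of $L$. So $I(L)$ is unitary if and only if adjacent coordinates differ by at least $1$ in every weight of $L$.

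Now apply Theorem \ref{skew}. Within one factor, adjacent coordinates differ by a nonzero integer. Any exponent of one factor is adjacent to any exponent of another factor in some shuffle, and their difference is not $\pm1$. This gives the stated condition.
\end{proof}

\section{Complementary series which do not come from Speh representations}

Let $\theta=(3,3,2)/(1)$. This diagram consists of two $2\times2$ squares with one box in common. Its diagonals of contents $-2,-1,0,1,2$ have lengths $1,2,1,2,1$. We take $d\ge5$, so that $c\ge\frac{11}2$, and put
\[
\pi_x=L_\theta(x)\rtimes\sigma,\qquad \tfrac52<x<c-2 .
\]
By Corollary \ref{ladder} this is an irreducible unitary representation of $G_7$. For $d=5$ the group is $SO(75,F)$.

\begin{theorem}\label{counter}
Let $\frac52<x<c-2$.
\begin{enumerate}
\item[(a)] Every irreducible unitary representation of $G_7$ whose cuspidal support is sufficiently close to that of $\pi_x$ is equal to some $\pi_{x'}$, with $x'$ close to $x$.
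\item[(b)] $\pi_x$ is not of the form $u_1\times\cdots\times u_r\rtimes\pi'$ with $r\ge1$, twisted Speh representations $u_i$, and any irreducible $\pi'$.
\item[(c)] Suppose $2x\notin\Z$. Then $\pi_x$ is not a limit of irreducible unitary representations of the form \eqref{speh}. Moreover there is no irreducible unitary representation $\delta$ of a general linear group such that $\delta\rtimes\pi_x$ is of that form.
\end{enumerate}
In particular the representations \eqref{speh} and their limits do not exhaust the unitary dual of $G_7$.
\end{theorem}

\begin{proof}
(a) Let $\pi$ be such a representation. The real parts of its exponents have absolute value greater than $\frac12$. By (T1), the factor $\delta$ in (T3) is absent. The only self-dual unramified character close to the trivial one is the trivial character, so the exponents of $\pi$ are real. Up to sign they lie in $(\frac12,c)$, and we may assume that they are within $\frac1{10}$ of
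\[
x-2,\quad x-1,\quad x-1,\quad x,\quad x+1,\quad x+1,\quad x+2 .
\]

Write $\pi$ as in Corollary \ref{ladder}. The two exponents near $x+1$ belong to the same factor, and hence are equal. A skew diagram with two boxes on one diagonal contains a $2\times2$ square with its main diagonal there. So this factor also contains the exponents near $x$ and $x+2$. In the same way one factor contains the four exponents near $x-2$, $x-1$ and $x$. Only one exponent is near $x$. Thus there is a single factor, and its diagram is the union of two squares sharing that box. This diagram is $\theta$.

(b) We begin with a property of $L_\theta(x)$:
\begin{itemize}
\item[(P)] There are no two nonempty sequences all of whose shuffles are weights of $L_\theta(x)$.
\end{itemize}
Suppose there were. If they had an entry in common, some shuffle would have two equal adjacent coordinates. So they have no common entry, and for some $j$ the exponents $x+j$ and $x+j+1$ belong to different sequences. The two concatenations then list the entries $x+j$, $x+j+1$ in different orders. But the boxes on two adjacent diagonals of $\theta$ are filled in the same order in every standard tableau. This proves (P).

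Suppose now that $\pi_x=u_1\times\cdots\times u_r\rtimes\pi'$. The exponents of $u_i$ form a progression of step $1$ which avoids $[-\frac12,\frac12]$, so they have one sign. Replacing $u_i$ by its contragredient does not change the composition factors, and we may take that sign to be positive. By Lemma \ref{irred}, $\pi'$ also has a weight with positive coordinates. All shuffles of these positive weights are weights of $\pi_x$, and hence of $L_\theta(x)$ by \eqref{shuffle}. By (P), $r=1$ and $\pi'=\sigma$. But the diagonal lengths of a rectangle form a unimodal sequence, and $1,2,1,2,1$ is not unimodal.

(c) The real exponents of a representation of Arthur type lie in $\frac12\Z$. Hence for $2x'\notin\Z$ the representation $\pi_{x'}$ is not of the form \eqref{speh} with $r=0$, and (b) excludes $r\ge1$. If $\pi_x$ is a limit of unitary representations, in the Fell topology or as a subquotient at the end of a complementary series, then their cuspidal supports converge to that of $\pi_x$ \cite{T88}. So the first assertion follows from (a).

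For the second, suppose that $\delta\rtimes\pi_x$ is of the form \eqref{speh}. By (T1), $\delta$ is a product of twisted Speh representations. Let $\Lambda=\{|\cdot|^{x+j}:j\in\Z\}$. It is disjoint from the set $\Lambda^\vee$ of contragredients. In the Jacquet modules of the two sides, take the terms $\delta'\otimes\pi''$ with $\delta'$ supported in $\Lambda$ and with no member of $\Lambda\cup\Lambda^\vee$ in the support of $\pi''$. By the geometric lemma, on each side these add up to a single tensor. Its first factor is the product of the inducing factors supported in $\Lambda$ and the contragredients of those supported in $\Lambda^\vee$.

So in the Grothendieck ring, $L_\theta(x)$ times a product of twisted Speh representations is proportional to another such product. By (T2), $L_\theta(x)$ itself is proportional to such a product. By (P) the product has only one factor, and this was excluded in (b).
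\end{proof}

\begin{remark}\label{scope}
By (a), the $\pi_x$ with $2x\notin\Z$ form an open subset of the unitary dual. By (b) and (T1), they do not lie in any complementary series induced from a unitary representation of a proper Levi subgroup. However, the full curve $x\mapsto\pi_x$ can pass through points of good parity, and there $\pi_x$ is of Arthur type by \cite{AM}. So Theorem \ref{counter} does not contradict the weaker statement in which one may also deform arbitrary non-unitary inducing representations of $GL(n)$. It shows that such inducing data cannot be avoided.
\end{remark}

\section{Exponents smaller than $c$. The norm formula and the Wallach points}

\subsection{Independence of the parameter}
We now allow exponents in $[-\frac12,\frac12]$. Put
\[
e=\prod_{i=1}^n\frac{1+\gamma_i}2,\qquad \tep_i=\frac12(\ep_i-\ep_i^*).
\]
The $\tep_i$ are Drinfeld's generators \cite{D,BM96}. They are skew-adjoint for $*$, and conjugation by $W$ acts on them by signed permutations. Explicitly,
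\begin{equation}\label{tilde}
\tep_1=\ep_1-c\gamma_1-\frac12\sum_{j>1}(1+\gamma_1\gamma_j)s_{1j}.
\end{equation}

\begin{theorem}\label{stable}
Let $M$ be an irreducible $\HH(c)$-module with a weight $\nu$ such that $\max|\nu_i|<c$.
\begin{enumerate}
\item[(a)] For every $c'>\max|\nu_i|$ the $\HH^A$-module $M$ extends to an irreducible $\HH(c')$-module $M'$, which is unitary if and only if $M$ is.
\item[(b)] We have $\dim M=2^n\dim eM$, and $M$ is unitary if and only if $\langle\cdot,\cdot\rangle$ is definite on $eM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{change} with $U=\{|z|<\min(c,c')\}$ and $\psi z=z$. Take $B_\beta=1$ for the long roots, and
\[
B_\beta=\Bigl(\frac{(c')^2-z_i^2}{c^2-z_i^2}\Bigr)^{1/2}
\]
for the short root $z_i$. Then $A_\beta=(c'-cB_\beta)/z_i$ is analytic at $z_i=0$. The new module $M'$ is irreducible, since $\gamma_n$ can be recovered from $\gamma_n'$ and $\ep_n$. By \eqref{forms}, its invariant form is $[w_0'\xi,\eta]$. This form is nondegenerate on each joint eigenspace of the $\gamma_i'$, and everything depends continuously on $c'$. So the signature on each of these eigenspaces is independent of $c'$. This proves (a), and it allows us to take $c$ as large as we please in (b).

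The matrix of $\tep_i$ on $X(\nu)$ is a linear function of $\nu$ and the two parameters $k_\beta$. So, as $c\to\infty$, the matrix of $\tep_i/c$ tends to that for $\nu=0$, long parameter $0$ and short parameter $1$. There $\tep_i=\ep_i-\gamma_i$ and $\tep_i^{\,2}=\ep_i^2-1$, with $\ep_i$ nilpotent. Thus for large $c$ the self-adjoint operator $D_i=-\tep_i^{\,2}$ has no eigenvalue in $(-\infty,0]$ on $M$.

The operator $D_i$ preserves each joint eigenspace of the $\gamma_j$. The path $(1-t)+tD_i$, $0\le t\le 1$, shows that $\langle\xi,\eta\rangle$ and $\langle D_i\xi,\eta\rangle=\langle\tep_i\xi,\tep_i\eta\rangle$ have the same signature there. Now $\tep_i$ maps this eigenspace bijectively onto the one with the sign of $\gamma_i$ reversed. Hence all $2^n$ eigenspaces have the same signature as $eM$. They are mutually orthogonal, and (b) follows.
\end{proof}

\subsection{Continuous and singular Wallach points}
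Let $\kappa=(m^r)$ be a rectangle contained in a partition $\tau$, and let $\theta=\tau/\kappa$ have $n$ boxes. Put
\[
L=L_\theta(x),\qquad v=2x+m-r .
\]
The map $\xi\mapsto e\otimes\xi$ identifies $L$ with $eI(L)$ as an $S_n$-module. Let $(\cdot,\cdot)_0$ be the positive $\bullet$-invariant form on $L$, and let $\xi_\lambda$ be the component of $\xi$ of type $S^\lambda$.

\begin{lemma}\label{norm}
The Hermitian form
\begin{equation}\label{FK}
\langle\xi,\eta\rangle_v=\sum_\lambda(v)_\lambda\,(\xi_\lambda,\eta_\lambda)_0
\end{equation}
on $eI(L)$ is $*$-invariant for the algebra $e\HH e$.
\end{lemma}

\begin{proof}
Filter $\HH$ by the degree in $\ep$. The graded algebra of $e\HH e$ is then $\C[\ep_1^2,\dots,\ep_n^2]\rtimes S_n$. So $e\HH e$ is generated by $eS_n$ and $e\tep_1^{\,2}$, and it suffices to show that $\tep_1^{\,2}$ is self-adjoint for \eqref{FK}.

Put $J=\sum_{j>1}s_{1j}$ and $q=\ep_1-J$. By \eqref{rel}, $q$ is conjugate to $\ep_n$ under $S_n$, and it commutes with the permutations of $\{2,\dots,n\}$. Let $e'$ be the projection onto $\gamma_1=-1$, $\gamma_j=1$ $(j>1)$. From \eqref{tilde} we get
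\[
\tep_1e'=e\tep_1=e(q-c),\qquad e'\tep_1=e'(\ep_1+c).
\]
Hence $e\tep_1^{\,2}=e(q-c)(q+J+c)$.

In a standard tableau of shape $\theta$ the box containing $1$ has content $m$ or $-r$. Therefore $q^2=vq-(x+m)(x-r)$ on $L$, and $\tep_1^{\,2}$ acts on $eI(L)\cong L$ as
\[
q(J+v)-cJ-c^2-(x+m)(x-r).
\]
By the theory of Jucys--Murphy elements,
\[
Z=\prod_{i=1}^n\Bigl(v+\sum_{j>i}s_{ij}\Bigr)
\]
is central in $\C[S_n]$ and acts on $S^\lambda$ by $(v)_\lambda$. Thus $\langle\xi,\eta\rangle_v=(Z\xi,\eta)_0$. We have $Z=Z'(J+v)$, where $Z'$ is a central element of the group algebra of $\{2,\dots,n\}$ and so commutes with $J$ and $q$. It follows that
\[
Zq(J+v)=Z'(J+v)q(J+v),
\]
which is self-adjoint for $(\cdot,\cdot)_0$. The same holds for $ZJ$ and $Z$. This proves the lemma.
\end{proof}

Let $\ell$ be the number of nonempty rows of $\theta$. Every $\lambda$ occurring in $L$ has at most $\ell$ rows. So the form \eqref{FK} is positive semidefinite on the Wallach set $\{0,1,\dots,\ell-1\}\cup(\ell-1,\infty)$.

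\begin{theorem}\label{wallach}
Suppose that $|x+\ct(\square)|<c$ for all $\square\in\theta$.
\begin{enumerate}
\item[(a)] If $2x\notin\Z$, then $L\rtimes\sigma$ is irreducible. It is unitary if and only if the numbers $(v)_\lambda$ with $c^\tau_{\kappa\lambda}\ne0$ all have the same sign. This holds in particular for $v>\ell-1$.
\item[(b)] If $v$ is a nonnegative integer, then $L\rtimes\sigma$ has unitary irreducible subquotients $M_i$ such that, as $S_n$-modules,
\[
\bigoplus_ieM_i\cong\bigoplus_{\lambda:\ \lambda_{v+1}=0}c^\tau_{\kappa\lambda}S^\lambda .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be an irreducible subquotient of $I(L)$. Then $eM$ is a nonzero irreducible $e\HH e$-module. By Schur's lemma, every invariant Hermitian form on $eM$ is a multiple of the restriction of $\langle\cdot,\cdot\rangle$. By Theorem \ref{stable}(b), $M$ is unitary if and only if a nonzero such form is definite.

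In case (a), irreducibility follows from Lemma \ref{irred}, applied to the set of exponents of $L$. No $(v)_\lambda$ vanishes, and the criterion follows from Lemma \ref{norm}.

In case (b), $(v)_\lambda>0$ when $\lambda$ has at most $v$ rows, and $(v)_\lambda=0$ otherwise. The quotient of $eI(L)$ by the radical of \eqref{FK} has a positive definite invariant form, so it is a direct sum of irreducible $e\HH e$-modules. Each summand is $eM_i$ for a composition factor $M_i$ of $I(L)$, and this $M_i$ is unitary.
\end{proof}

For the diagram of Section 5 we have $v=2x$, and $\lambda$ is $(3,2,2)$ or $(3,3,1)$. The ratio of the two symbols is $(v-1)/(v+1)$. Thus for $2x\notin\Z$ and $|x|<c-2$, the representation $L_\theta(x)\rtimes\sigma$ is unitary exactly when $|x|>\frac12$.

Theorem \ref{wallach}(b) does not depend on whether $x-c$ is an integer. It therefore gives unitary representations of bad parity at the singular Wallach points. We have not been able to decide whether some of these are isolated in the unitary dual. If they are, this would contradict the conjecture of Tadi\'c \cite{T22} that isolated representations are of Arthur type.

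\end{document}
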